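\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\HH{\mathbb H}\def\EE{\mathbb E}
\def\E{\mathscr E}\def\D{\mathscr D}\def\F{\mathscr F}\def\A{\mathbf A}
\def\dd{\mathrm d}\def\e{\mathrm e}
\def\Ric{\operatorname{Ric}}\def\Ent{\operatorname{Ent}}\def\Var{\operatorname{Var}}

\title{\bf Short proofs of closability and functional inequalities
on path space over a non-compact Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Chen and Wu on the O-U form on path
space over a complete and stochastically complete manifold: closability, a
weighted log-Sobolev inequality, and the Poincar\'e inequality for a class of
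unbounded Ricci curvatures. The first two come from the classical formulas on
a compact manifold, applied to cylinder functions cut off at finitely many
times. The third follows from the second by one substitution. We also correct
the weight on paths along which the Ricci curvature stays above $1$. An
example shows that the weight originally stated is too small in general.
\end{abstract}

\section{Introduction}

Let $M$ be a connected, complete, non-compact Riemannian manifold of dimension
$n$, with distance $d_M$. Fix $o\in M$ and put
$$C_o(M):=\{\gamma\in C([0,1];M):\gamma(0)=o\},\qquad
\rho(\gamma):=\max_{t\in[0,1]}d_M(o,\gamma(t)).$$
Given an orthonormal frame $u_o$ at $o$ and a Brownian motion $W$ in $\R^n$,
let $U$ solve
\begin{equation}\label{sde}
\dd U_t=\sum_{i=1}^nH_i(U_t)\circ\dd W^i_t,\qquad U_0=u_o,
\end{equation}
where the $H_i$ are the standard horizontal vector fields on the frame bundle.
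The projection $X$ of $U$ to $M$ is Brownian motion. We assume that it does
not explode, and write $\mu$ for its law on $C_o(M)$.

Let $\HH$ be the Cameron--Martin space of $\R^n$-valued paths, with
$\|h\|^2=\int_0^1|h'(t)|^2\dd t$. Let $\F C_b$ be the algebra of functions
$F(\gamma)=f(\gamma(t_1),\dots,\gamma(t_j))$ with $0<t_1<\dots<t_j\le1$ and
$f$ bounded and Lipschitz. Since $(X_{t_1},\dots,X_{t_j})$ has a density,
$$DF(s):=\sum_{i=1}^j(s\wedge t_i)\,U_{t_i}^{-1}\nabla_if(X_{t_1},\dots,X_{t_j})$$
is almost surely a well defined element of $\HH$, with bounded norm. Set
$$D_hF:=\langle DF,h\rangle_\HH,\qquad
\E(F,G):=\mu\big(\langle DF,DG\rangle_\HH\big),\qquad F,G\in\F C_b.$$

On a compact manifold this Ornstein--Uhlenbeck (O-U) form is closable by
Driver's integration by parts formula \cite{D}. That formula contains the
Ricci tensor, which on a general $M$ need not be integrable. Chen and Wu
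\cite[Theorem 1.1]{CW} showed that no curvature assumption is needed.

\begin{thm}\label{t1}
The form $(\E,\F C_b)$ is closable in $L^2(\mu)$, and its closure
$(\E,\D(\E))$ is a Dirichlet form.
\end{thm}

In the compact case the Poincar\'e inequality for $\E$ is due to Fang
\cite{F}, and the log-Sobolev inequality to Aida--Elworthy \cite{AE} and Hsu
\cite{H1}; see also \cite{CHL,ELL}. Wang \cite{W} obtained weak Poincar\'e
inequalities for certain unbounded curvatures. To state the inequalities of
\cite{CW}, let $K(\gamma)$ be the largest operator norm, and $K_1(\gamma)$ the
smallest eigenvalue, of $\Ric$ along $\gamma$. Let $\tilde K(R)$ and
$\tilde K_1(R)$ be the same quantities over $B_R:=\{x:d_M(o,x)\le R\}$. Put
$$w:=4+K^2\int_0^1(1-s)\e^{-sK_1}\dd s,\qquad
\F C_{b,loc}:=\{F\,l(\rho):F\in\F C_b,\ l\in C_0^\infty(\R)\},$$
and $\Ent(F^2):=\mu(F^2\log F^2)-\mu(F^2)\log\mu(F^2)$.

\begin{thm}\label{t2}
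(1) We have $\F C_{b,loc}\subset\D(\E)$ and
\begin{equation}\label{wlsi}
\Ent(F^2)\le\mu\big(w\|DF\|^2\big),\qquad F\in\F C_{b,loc}.
\end{equation}

(2) Let $c_1,c_2,\delta_1,\delta_2\ge0$ with $2\delta_1+\delta_2\le2$, and
assume that
\begin{equation}\label{curv}
\tilde K(s)\le c_1(1+s^{\delta_1}),\qquad
\tilde K_1(s)\ge-c_2-\delta_2\log(1+s),\qquad s>0.
\end{equation}
Then there is $c_3>0$ such that $\Var(F)\le c_3\E(F,F)$ for all $F\in\D(\E)$.
\end{thm}

Part (2) is exactly \cite[Theorem 1.2(2)]{CW}. Part (1) is stated there with
the weight $4+K^2\e^{-K_1}$. Since
$$w=4+K^2\e^{-K_1}\int_0^1s\,\e^{sK_1}\dd s\qquad\text{and}\qquad
\int_0^1s\,\e^s\dd s=1,$$
our weight is at most theirs wherever $K_1\le1$. Where $K_1>1$ it is larger,
and a correction is unavoidable: \emph{the inequality with weight
$4+K^2\e^{-K_1}$ is false in general} (Proposition \ref{p4}). The discrepancy
comes from \cite[Example 2.3]{CW}, where the square of the damped parallel
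transport from time $t$ to time $s$ is bounded by $\e^{-K_1}$ instead of
$\e^{-(s-t)K_1}$.

Two ways of localizing on a general $M$ are known to us. The one in \cite{CW}
blows up the metric conformally around a ball. It needs the completeness of
the new metric, a bound on its Ricci curvature, the path space theory for
non-compact manifolds with bounded Ricci curvature, and the Sobolev regularity
of $l(\rho)$ for the new metric. The other, due to Chen, Li and Wu (see
\cite{CLW2} and \cite[Section 2]{CWZZ}, and \cite{TW} for a precursor),
constructs adapted cut-off processes that vanish after an exit time, estimates
the moments of their derivatives, and integrates by parts along the resulting
random vector fields.

We need neither construction. A cylinder function cut off at finitely many
times is itself a cylinder function over a \emph{compact} manifold, so the
classical formulas apply to it as they stand. As the set of times grows, the
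error is bounded by $|F|$ on a shell $\{R\le\rho\le R+1\}$. This one
observation (Lemma \ref{l1}) gives both Theorem \ref{t1} and Theorem
\ref{t2}(1).

The proof of Theorem \ref{t2}(2) in \cite{CW} follows the treatment of
hyperbolic loop space in \cite{CLW1}; for another approach to that space see
\cite{A2}. It derives a weak log-Sobolev inequality, estimates its rate
function, and appeals to the capacity results of \cite{CGG}. We replace these
steps by applying the weighted inequality to $(F-c)/\sqrt{a^2+\rho^2}$.

Section 2 proves Theorem \ref{t1} and Section 3 proves Theorem \ref{t2}. The
Appendix contains the counterexample and is not used in the proofs. The
further results of \cite{CW}, on weak and super inequalities, diffusion
coefficients and quasi-regularity, are not treated here.

\section{Closability of the O-U form}

We drive two Brownian motions by the same noise, as in \cite{CW}, and place a
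ball of $M$ inside a compact manifold, as in \cite{CLW2}. The approximation of
$\rho$ by finite maxima is taken from \cite{A1,RS}.

Fix $R>0$. There is a compact connected Riemannian manifold $N$ containing a
neighborhood of $B_{R+2}$ isometrically. To obtain one, double a compact
connected smooth domain whose interior contains $B_{R+2}$, and extend the
metric by a partition of unity. Let $V$ solve \eqref{sde} over $N$ with the
same $W$ and $u_o$, and let $Y$ be its projection. Functions on $C_o(M)$ are
evaluated at $X$, and functions on $C_o(N)$ at $Y$. By pathwise uniqueness,
$U=V$ until $X$ leaves $B_{R+2}$. Hence, almost surely,
\begin{equation}\label{alt}
\begin{aligned}
&V=U\text{ on }[0,1]&&\text{if }\rho\le R+1,\\
&Y|_{[0,1]}\text{ visits the open set }N\setminus B_{R+1}&&\text{if }\rho>R+1.
\end{aligned}
\end{equation}
Write $D^N$ for the gradient over $N$, and put
$$l_R(r):=1\wedge(R+1-r)^+,\qquad\chi_R:=l_R(\rho).$$

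\begin{lem}\label{l1}
For $F\in\F C_b$ there are Lipschitz cylinder functions $F_m$ on $C_o(N)$,
with $F_m$ and $D^NF_m$ bounded uniformly in $m$, such that almost surely
$$F_m\to\chi_RF,\qquad
\limsup_{m\to\infty}\|D^NF_m-\chi_RDF\|\le|F|\,1_{\{R\le\rho\le R+1\}}.$$
\end{lem}

\begin{proof}
Let $F=f(\gamma(t_1),\dots,\gamma(t_j))$. Choose increasing finite sets
$T_m\subset(0,1]$ which contain $t_1,\dots,t_j$ and have dense union. Then
$$\rho_m(\gamma):=\max_{t\in T_m}d_M(o,\gamma(t))\uparrow\rho(\gamma).$$
The gradient of a finite maximum of Lipschitz functions is, at almost every
point, the gradient of one of them. Hence $\|D\rho_m\|\le1$.

The cylinder function $l_R(\rho_m)F$ is given by a Lipschitz function $g_m$ on
$M^{T_m}$ supported in $B_{R+1}^{T_m}$. Extend $g_m$ from this set to
$N^{T_m}$ by zero, and let $F_m$ be the resulting Lipschitz cylinder function
on $C_o(N)$. On $B_{R+1}^{T_m}$, the gradient of $g_m$ is almost everywhere
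the sum of $l_R(\rho_m)\nabla f$ and a vector of length at most $|f|$ tangent
to a single factor. So $|F_m|\le\|f\|_\infty$ and
$\|D^NF_m\|\le\|f\|_\infty+\sum_i\|\nabla_if\|_\infty$.

Now use \eqref{alt}. If $\rho\le R+1$, then
$$F_m=l_R(\rho_m)F,\qquad D^NF_m=l_R(\rho_m)DF+F\,Dl_R(\rho_m),$$
where $l_R(\rho_m)\to\chi_R$ and $\|Dl_R(\rho_m)\|\le1_{\{\rho\ge R\}}$. If
$\rho>R+1$, then for all large $m$ some $Y_t$ with $t\in T_m$ lies outside
$B_{R+1}$. In that case $F_m=0$ and $D^NF_m=0$, while $\chi_R=0$.
\end{proof}

On the compact manifold $N$, Driver's formula (\cite{D},
\cite[Chapter 8]{H2}) says that for $h\in\HH$ and a smooth cylinder function
$G$,
\begin{equation}\label{ibp}
\EE[D^N_hG]=\EE[G\,\delta_h],\qquad
\delta_h:=\int_0^1\big\langle h'(t)+\tfrac12\Ric^N_{V_t}h(t),\dd W_t\big\rangle
\in L^2.
\end{equation}
Here $\Ric^N_{V_t}$ is the Ricci tensor of $N$ read in the frame $V_t$. The
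formula extends to Lipschitz cylinder functions by mollification, because the
finite-dimensional laws of $Y$ have bounded densities.

\begin{proof}[Proof of Theorem \ref{t1}]
For $F\in\F C_b$, apply \eqref{ibp} to $F_m$:
$$|\mu(\chi_RD_hF)|\le|\EE[F_m\delta_h]|+\|h\|\,\EE\|D^NF_m-\chi_RDF\|.$$
Letting $m\to\infty$, Lemma \ref{l1} and Fatou's lemma give
\begin{equation}\label{key}
|\mu(\chi_RD_hF)|\le\big(\|\delta_h\|_{L^2}+\|h\|\big)\,\|F\|_{L^2(\mu)}.
\end{equation}

Suppose now that $G_k\in\F C_b$, $G_k\to0$ in $L^2(\mu)$ and $DG_k\to\Phi$ in
$L^2(\mu;\HH)$. For any $G\in\F C_b$, \eqref{key} with $F=GG_k$ yields
$$\mu\big(\chi_RG\langle\Phi,h\rangle_\HH\big)
=\lim_{k\to\infty}\Big[\mu\big(\chi_RD_h(GG_k)\big)-\mu\big(\chi_RG_kD_hG\big)\Big]=0.$$
Since $\F C_b$ is dense in $L^2(\mu)$ and $\HH$ is separable, $\chi_R\Phi=0$.
Since $\chi_R\uparrow1$ as $R\to\infty$, $\Phi=0$. Thus $D$ and $\E$ are
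closable. We keep the letter $D$ for the closure.

Finally, put $F^\#:=(F\vee0)\wedge1$. If $F\in\F C_b$, then $F^\#\in\F C_b$
and $\|DF^\#\|\le\|DF\|$. A closed form is lower semicontinuous on $L^2(\mu)$,
so by approximation $F^\#\in\D(\E)$ and $\E(F^\#,F^\#)\le\E(F,F)$ for every
$F\in\D(\E)$.
\end{proof}

The following standard fact (compare \cite{A1,RS} and \cite[Lemma 2.1]{CW})
shows in particular that $\F C_{b,loc}\subset\D(\E)$.

\begin{lem}\label{l2}
If $F\in\F C_b$ and $l\in C_b^1(\R)$, then $Fl(\rho)\in\D(\E)$ and
$$\|D(Fl(\rho))-l(\rho)DF\|\le|F|\,|l'(\rho)|.$$
\end{lem}

\begin{proof}
The inequality holds with $\rho_m$ in place of $\rho$. Thus
$Fl(\rho_m)\to Fl(\rho)$ in $L^2(\mu)$ with uniformly bounded gradients, and a
subsequence of these gradients converges weakly in $L^2(\mu;\HH)$. The graph
of $D$ is weakly closed, so the limit is $D(Fl(\rho))$. The inequality passes
to the limit, since $l(\rho_m)$ and $l'(\rho_m)$ converge boundedly and the
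$L^2$-norm over any measurable set is weakly lower semicontinuous.
\end{proof}

\section{Functional inequalities}

For $0\le t\le s\le1$ let $Q_{t,s}$ solve
$\partial_sQ_{t,s}=-\frac12\Ric_{U_s}Q_{t,s}$, $Q_{t,t}=I$. Define a random
operator $\A$ on $\HH$ by
$$(\A h)'(t):=h'(t)-\frac12\int_t^1Q_{t,s}^*\Ric_{U_s}h'(s)\,\dd s.$$
Then $\A DF$ is the damped gradient of $F$. Since
$\|Q_{t,s}\|^2\le\e^{-(s-t)K_1}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{norm}
2\|\A\|^2\le4+4\|I-\A\|^2\le4+K^2\int_0^1\!\int_t^1\e^{-(s-t)K_1}\dd s\,\dd t=w.
\end{equation}

Let $\A^N$ be the corresponding operator over $N$; its norm is bounded. The
damped log-Sobolev inequality on a compact manifold (\cite[Section 4.2]{ELL};
see also \cite{CHL}) reads
\begin{equation}\label{clsi}
\Ent(G^2)\le2\,\EE\|\A^ND^NG\|^2
\end{equation}
for smooth cylinder functions $G$ on $C_o(N)$. Like \eqref{ibp}, it extends to
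Lipschitz ones.

\begin{thm}\label{t3}
For every $R>0$ and $F\in\D(\E)$,
\begin{equation}\label{def}
\Ent(\chi_R^2F^2)\le2\int_{\{\rho\le R+1\}}
\Big(\|\A DF\|+\|\A\|\,|F|\,1_{\{\rho\ge R\}}\Big)^2\dd\mu.
\end{equation}
In particular, if $F$ vanishes on $\{\rho\ge R\}$ for some $R$, then
$$\Ent(F^2)\le2\mu\big(\|\A DF\|^2\big)\le\mu\big(w\|DF\|^2\big).$$
\end{thm}

\begin{proof}
For $F\in\F C_b$, apply \eqref{clsi} to the functions $F_m$ of Lemma \ref{l1}.
On $\{\rho\le R+1\}$ we have $\A^N=\A$, and on the complement $D^NF_m\to0$. So
\eqref{def} follows from the lemma, by bounded convergence on the left and
Fatou's lemma on the right.

As $\|\A\|$ is bounded on $\{\rho\le R+1\}$, the right side of \eqref{def} is
continuous in $F\in\D(\E)$. The left side is lower semicontinuous, again by
Fatou's lemma. Hence \eqref{def} holds on $\D(\E)$. If $F$ vanishes on
$\{\rho\ge R\}$, then $\chi_RF=F$ and the second term in the bracket is zero.
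The last inequality is \eqref{norm}.
\end{proof}

With Lemma \ref{l2}, this proves Theorem \ref{t2}(1). For part (2) put
$v:=1+\rho^2$. We need a well known Gaussian tail bound (see
\cite[Lemma 2.2]{W}), whose proof we recall.

\begin{lem}\label{l3}
Under \eqref{curv}, $\mu(\e^{\varepsilon v})<\infty$ for some $\varepsilon>0$.
\end{lem}

\begin{proof}
Let $r=d_M(o,\cdot)$ and $v_t=1+r(X_t)^2$. By Laplacian comparison,
$1+r\Delta r\le C(1+r^2)$ off the cut locus of $o$. In Kendall's It\^o formula
for $r(X_t)$ (\cite{K}, \cite[Theorem 3.5.1]{H2}) the cut locus contributes
only a non-increasing term. Therefore
$$\dd v_t\le2r(X_t)\,\dd\beta_t+Cv_t\,\dd t$$
for a real Brownian motion $\beta$. With $b=C+2$, it follows that
$\exp(\e^{-bt}v_t)$ is a positive supermartingale starting from $\e$. The
maximal inequality gives $\mu(\e^{-b}v\ge x)\le\e^{1-x}$ for $x>0$.
\end{proof}

The substitution below was used by Bobkov and Ledoux
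\cite[Proposition 3.3]{BL} to reverse weighted Poincar\'e inequalities on
$\R^n$. Here we first use the entropy to gain a factor $v$ on the left, and
the substitution then removes the weight from both sides.

\begin{proof}[Proof of Theorem \ref{t2}(2)]
By \eqref{curv}, $w\le C(1+\rho)^{2\delta_1+\delta_2}\le C_1v$, which is
integrable by Lemma \ref{l3}. Let $G\in\D(\E)$ with $G$ and $DG$ bounded.
Letting $R\to\infty$ in \eqref{def} and using \eqref{norm}, we get
$$\Ent(G^2)\le C_1\mu\big(v\|DG\|^2\big).$$
Applying this to $1+sG$ and letting $s\to0$ gives
$2\Var(G)\le C_1\mu(v\|DG\|^2)$. Combine these two bounds with the entropy
inequality
$$\varepsilon\mu(vG^2)\le\Ent(G^2)+\mu(G^2)\log\mu(\e^{\varepsilon v}).$$
We obtain a constant $C_0\ge1$ such that, for all such $G$,
\begin{equation}\label{hardy}
\mu(vG^2)\le C_0\,\mu\big(v\|DG\|^2\big)\qquad\text{whenever }\mu(G)=0.
\end{equation}

Now let $F\in\F C_b$, and put
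$$a:=2\sqrt{C_0},\qquad q:=\sqrt{a^2+\rho^2},\qquad G:=\frac{F-c}{q},$$
with the constant $c$ chosen so that $\mu(G)=0$. By Lemma \ref{l2}, $G$ lies
in $\D(\E)$, $G$ and $DG$ are bounded, and
$$q\|DG\|\le\|DF\|+\frac\rho a\,|G|.$$
Since $v\le q^2\le a^2v$, \eqref{hardy} gives
$$\mu(vG^2)\le2C_0\E(F,F)+\frac{2C_0}{a^2}\mu(\rho^2G^2)
\le2C_0\E(F,F)+\frac12\mu(vG^2).$$
The last term is finite and can be absorbed. Hence
$$\Var(F)\le\mu\big((F-c)^2\big)=\mu(q^2G^2)\le a^2\mu(vG^2)\le16C_0^2\,\E(F,F),$$
and this extends to $\D(\E)$ by closure.
\end{proof}

\section{Appendix}

Here we show that the weight stated in \cite{CW} has to be corrected. In the
example, Brownian motion runs into a region of large Ricci curvature, where
its radial coordinate quickly forgets its earlier fluctuations.

\begin{prp}\label{p4}
There is a complete non-compact manifold with bounded Ricci curvature on which
\eqref{wlsi} fails when $w$ is replaced by $4+K^2\e^{-K_1}$.
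\end{prp}

\begin{proof}
Suppose that this inequality holds on a manifold with bounded Ricci curvature.
Apply it to $Fl(\rho/R)$ with $l(0)=1$, and let $R\to\infty$. By Lemma
\ref{l2} it then holds on $\F C_b$. Linearizing and truncating, we get
\begin{equation}\label{false}
2\Var(F)\le\mu\big((4+K^2\e^{-K_1})\|DF\|^2\big)
\end{equation}
for every square integrable Lipschitz cylinder function $F$. We shall violate
\eqref{false}.

(a) \emph{The manifolds.} Fix $k\ge2$, and put $s=\frac12$ and $t=s+k^{-2}$.
Take a smooth function $\alpha:[0,1]\to[k,k^2]$ equal to $k$ on
$[0,s-k^{-2}]$ and to $k^2$ on $[s,1]$. Let $y$ solve $y''=-\alpha y'$ with
$y(0)=0$ and $y'(0)=1$. As $y'>0$, there is $\varphi\in C_0^\infty(\R)$ with
$\varphi'(y)=y'$ on $[0,1]$, and then $\varphi''(y)=-\alpha$.

For an integer $\lambda\ge2$, let $p=\lambda^3$, and let $g$ be the round
metric on $S^p$ with $\Ric=2kg$. Give $M_\lambda=\R\times S^p$ the metric
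$$\dd r^2+\psi(r)^2g,\qquad\psi(r):=\exp\big(2\varphi(r/\lambda)/\lambda\big),$$
and take $o$ with $r(o)=0$. Outside a compact set $M_\lambda$ is a cylinder,
so it is complete with bounded Ricci curvature. The radial and tangential
eigenvalues of $\Ric$ are
\begin{gather*}
-p\,\frac{\psi''}\psi=-2\varphi''(r/\lambda)+O(\lambda^{-1}),\\
\frac{2k}{\psi^2}-\frac{\psi''}\psi-(p-1)\frac{\psi'^2}{\psi^2}=2k+O(\lambda^{-1}),
\end{gather*}
uniformly in $r$ as $\lambda\to\infty$ with $k$ fixed. Moreover,
$$\tfrac12\Delta r=\lambda\varphi'(r/\lambda),\qquad
|\nabla^2r|^2=p\,\frac{\psi'^2}{\psi^2}=O(\lambda^{-1}),\qquad
\operatorname{tr}\nabla^2(\nabla r)=-|\nabla^2r|^2\,\nabla r.$$

(b) \emph{The limit $\lambda\to\infty$.} The process $r_\tau=r(X_\tau)$ solves
$\dd r_\tau=\dd\beta_\tau+\lambda\varphi'(r_\tau/\lambda)\dd\tau$ for a real
Brownian motion $\beta$. Realize these equations with a common $\beta$. By
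Gronwall's lemma, $r_\tau-\lambda y(\tau)$ converges, in $L^2$ for the uniform
norm on $[0,1]$, to the solution of
$$\dd Z_\tau=\dd\beta_\tau-\alpha(\tau)Z_\tau\,\dd\tau,\qquad Z_0=0.$$
In particular $r_\tau/\lambda\to y(\tau)$ uniformly, in probability. So
$K\to2k^2$ and $K_1\to2k$ in probability, and both remain bounded.

Take $F(\gamma)=r(\gamma(t))-r(\gamma(s))$, and let
$\xi_\tau=U_\tau^{-1}\nabla r(X_\tau)$, a unit vector. Then
$$\|DF\|^2=s|\xi_t-\xi_s|^2+(t-s).$$
By It\^o's formula and (a), both the drift of $\xi$ and the rate of its
quadratic variation are $O(\lambda^{-1})$. Hence $\EE|\xi_t-\xi_s|^2\to0$. If
\eqref{false} held on every $M_\lambda$, we would get
\begin{equation}\label{lim}
2\Var(Z_t-Z_s)\le\big(4+4k^4\e^{-2k}\big)k^{-2}.
\end{equation}

(c) \emph{The contradiction.} The increment $Z_t-Z_s$ is the sum of
$(\e^{-1}-1)Z_s$ and an independent variable, and
$$\Var(Z_s)=\int_0^s\exp\Big(-2\int_\tau^s\alpha\Big)\dd\tau
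\ge\e^{-2}\int_0^{1/4}\e^{-2k\tau}\dd\tau.$$
So the left side of \eqref{lim} is at least $c/k$ for an absolute constant
$c>0$, whereas the right side is $O(k^{-2})$. For large $k$, \eqref{false}
therefore fails on some $M_\lambda$.
\end{proof}

\end{document}
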